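\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

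\title{On the rationality of moduli spaces of prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli spaces of prime Fano threefolds of genus $4$, $6$, $9$ and $10$ are rational. Together with the known case of genus $12$, this settles the rationality problem for these spaces in every genus $g\ge 9$. We also obtain the rationality of the moduli space of Gushel--Mukai fourfolds, and of the moduli spaces of intersections of a quadric and a cubic of any dimension at least three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth complex Fano threefold $X$ is \emph{prime} when $K_X$ generates its Picard group. Such threefolds come in ten deformation families, indexed by the genus $g$, where $(-K_X)^3=2g-2$ and $2\le g\le 10$ or $g=12$ \cite{IP}. They are the three-dimensional \emph{Mukai varieties}: Fano $n$-folds with Picard group $\ZZ h$, such that $-K_X=(n-2)h$ and $h^n=2g-2$. We denote by $\cX_{g,n}$ the moduli space of Mukai $n$-folds of genus $g$. The classification \cite{Mu89,Me} gives a projective model of their general member. We will be concerned with the four genera in the following table.

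\medskip
\begin{center}
\begin{tabular}{c|l|cc}
$g$ & general Mukai variety & $\dim\cX_{g,3}$ & $\dim\cX_{g,4}$\\ \hline
$4$ & intersection of a quadric and a cubic & $34$ & $55$\\
$6$ & quadric in a linear section of $\G(2,5)$ & $22$ & $24$\\
$9$ & linear section of $\LG(3,6)\subset\PP(W)$ & $12$ & $3$\\
$10$ & linear section of $G_2/P_2\subset\PP(\fg_2)$ & $10$ & $1$
\end{tabular}
\end{center}

\medskip\noindent
Here $W\subset\wedge^3\CC^6$ is the $14$-dimensional irreducible representation of $\Sp_6$.

These models make it plain that $\cX_{g,n}$ is unirational. Whether it is rational is an instance of the rationality problem for fields of invariants, surveyed in \cite{CTS}. For prime Fano threefolds, the only answer that we know of in the literature is in genus $12$. There the moduli space is birational to the moduli space $\mathcal M_3$ of curves of genus three \cite{Mu92,Sch}, which is rational by a theorem of Katsylo \cite{Ka}. This was recently used in \cite{KLPZ} to prove the rationality of the moduli space of $K3$ surfaces of degree $22$. Mukai's homogeneous models also appear in the work of R\'ios Ortiz \cite{RO} on the stable rationality of $\mathcal M_g$ for $g\le10$. In that approach one has to multiply by a projective space of large dimension. Our main result needs no such factor.

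\begin{theorem}\label{t:three}
The moduli space $\cX_{g,3}$ of prime Fano threefolds of genus $g$ is rational for $g=4,6,9,10$.
\end{theorem}

\begin{coro}
The moduli space of prime Fano threefolds is rational in every genus $g\ge 9$.
\end{coro}

In the four genera of Theorem~\ref{t:three} the general threefold has no automorphisms. This is \cite[Corollary 2]{DM} for $g=9,10$ and \cite[Proposition 3.21]{DK} for $g=6$, and for $g=4$ it follows from \S\ref{s:apolar}. So there is a universal family over a dense open subset of $\cX_{g,3}$. The theorem therefore provides a family of threefolds, over an open subset of an affine space, in which the general prime Fano threefold of genus $g$ occurs exactly once.

Our second result concerns higher dimensions. Its main case is that of Gushel--Mukai fourfolds, where $g=6$.

\begin{theorem}\label{t:four}
The moduli space $\cX_{g,4}$ is rational for $g=4,6,9,10$. Moreover $\cX_{4,n}$ is rational for every $n\ge3$.
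\end{theorem}

Only the birational type of $\cX_{g,n}$ matters in these statements. We may thus define it as the rational quotient, by the projective linear group, of the irreducible family of general Mukai varieties embedded by $|h|$. The first step is to replace this family by a smaller parameter space $P_{g,n}$, with the action of a group $G$:
\begin{itemize}
\item for $g=4$, the space of smooth intersections of a quadric and a cubic in $\PP^{n+2}$, with $G=\PGL_{n+3}$;
\item for $g=6$, the space of pairs $(L,[q])$, where $L\subset\wedge^2\CC^5$ is a general space of $5-n$ linear forms on $\G(2,5)$ and $q$ is a nonzero section of $\cO(2)$ on the linear section that they define, with $G=\PGL_5$;
\item for $g=9$, the Grassmannian $\G(6-n,W)$, with $G=\PSp_6$;
\item for $g=10$, the Grassmannian $\G(5-n,\fg_2)$, with $G=G_2$.
\end{itemize}
The last two parametrize spaces of linear equations, since $W$ and $\fg_2$ are self-dual.

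\begin{prop}\label{p:models}
For $(g,n)$ as in Theorems~\ref{t:three} and~\ref{t:four}, the moduli space $\cX_{g,n}$ is birational to $P_{g,n}/G$.
\end{prop}

\begin{proof}
By the classification, the natural rational map $P_{g,n}/G\dashrightarrow\cX_{g,n}$ is dominant. It is generically injective, hence birational, as soon as any isomorphism between two general members of $P_{g,n}$ is induced by $G$. For $g=4$ this holds because an isomorphism preserves $h$. For $g=6$ it holds because the embedding in $\G(2,5)$ is canonical \cite[Section 2]{DK}. For $g=9,10$, every isomorphism between smooth linear sections of dimension $n\ge3$ is induced by $G$. This is due to Mukai \cite[Theorem 0.9]{Mu88} for $n=3$, and is \cite[Proposition 4]{DM} in general; see also \cite{BKM}.
\end{proof}

The rest of the paper proves that these quotients are rational. The tools are gathered in the next section, and each genus then receives a section of its own. We do not treat the genera $2,3,5,7,8$. In particular our arguments do not extend to the Mukai models of genus $7$ and $8$. Note that $\cX_{7,3}$ is birational to $\mathcal M_7$ \cite{Mu01}.

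\section{Generalities on quotients}

We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. If a linear algebraic group $G$ acts on an irreducible variety $X$, we write $X/G$ for any model of the field $\CC(X)^G$. Birational equivalence is denoted by $\sim$.

\subsection{Slices and bundles}
We start with two standard facts, the slice lemma \cite[Theorem 3.1]{CTS} and the no-name lemma \cite{BK}, \cite[Lemma 2.1]{RV}.

\begin{lemma}\label{l:slice}
Let $X\dashrightarrow G/H$ be a $G$-equivariant rational map whose fibre $F$ over the base point is irreducible. Then $X/G\sim F/H$.
\end{lemma}

\begin{lemma}\label{l:noname}
Suppose that $G$ acts generically freely on $Y$, and let $\cE$ be a $G$-linearized vector bundle of rank $e$ on $Y$. Then $\cE$ has a basis of invariant rational sections. In particular
\[
\cE/G\sim Y/G\times\Af^e,\qquad \PP(\cE)/G\sim Y/G\times\Af^{e-1}.
\]
\end{lemma}

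We will often use the following special case.

\begin{coro}\label{c:summand}
Suppose that a linear representation $V$ of $G$ has a direct summand $V'$ on which $G$ acts generically freely, and that $V'/G$ is rational. Then $V/G$ is rational.
\end{coro}

For example, the symmetric powers $(\Af^2)^k/\fS_k$ are rational. We also need a variant of Lemma~\ref{l:noname} for projective bundles that come from vector bundles linearized only by a covering of $G$.

\begin{lemma}\label{l:exchange}
Let $G=\widetilde G/Z$, with $Z$ finite and central, act generically freely on $Y$. Let $\cE,\cE'$ be $\widetilde G$-linearized vector bundles on $Y$, of ranks $e\ge e'\ge1$, on which $Z$ acts by the same character. Then
\[
\PP(\cE)/G\sim\PP(\cE')/G\times\Af^{e-e'}.
\]
\end{lemma}

\begin{proof}
The bundles of homomorphisms between $\cE$ and $\cE'$ are $G$-linearized, so they have bases of invariant rational sections. Hence there is an equivariant rational map $\cE\to\cE'$ which is surjective at some point. The induced map $\Hom(\cE',\cE)\to\Hom(\cE',\cE')$ is generically surjective, and in invariant bases its matrix has entries in $\CC(Y)^G$. So the identity of $\cE'$ has an invariant lift, and $\cE=\cE'\oplus\cE''$ equivariantly over a dense open set. Then $\PP(\cE)$ is birational to the total space of the $G$-linearized bundle $\Hom(\cO(-1),\cE'')$ over $\PP(\cE')$, and Lemma~\ref{l:noname} applies.
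\end{proof}

Unipotent radicals will be removed as follows.

\begin{lemma}\label{l:unip}
Let $H=N\rtimes M$ act on $X$, and let $\Sigma\subset X$ be an irreducible $M$-stable subvariety such that $N\times\Sigma\to X$ is birational. Then $X/H\sim\Sigma/M$.
\end{lemma}

\begin{proof}
Restriction to $\Sigma$ is an $M$-equivariant isomorphism from $\CC(X)^N$ to $\CC(\Sigma)$.
\end{proof}

\subsection{Pencils of skew-symmetric tensors}\label{s:pencils}
Let $V$ have dimension $2m+1$, with $m\ge2$. The tensors of rank less than $2m$ have codimension three in $\wedge^2V$, so the general pencil $L\subset\wedge^2V$ has constant rank $2m$. By the Kronecker normal form \cite{Th}, the pencils of constant rank $2m$ form a single orbit of $\GL(V)$.

Here is a representative. Let $U=\CC^2$, write $S^k$ for the $\SL(U)$-module $S^kU$, and put
\[
V=A\oplus B,\qquad A=(S^{m-1}U)^*,\qquad B=S^mU.
\]
Multiplication by $u\in U$ is a tensor $\ell_u\in A\otimes B\subset\wedge^2V$, and these tensors form a pencil $L\simeq S^1$ of constant rank $2m$. A map $\nu\in\Hom(B,A)$ acts on tensors as a derivation. Let
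\[
N=\{\nu\in\Hom(B,A)\ :\ \nu\cdot L=0\},
\]
which we embed in $\GL(V)$ by $\nu\mapsto1+\nu$. Let $M\subset\GL(V)$ be generated by $\SL(U)$, the homotheties of $A$ and the homotheties of $B$. The stabilizer of $L$ was studied in \cite{PV}. We include a proof of what we need.

\begin{lemma}\label{l:pencil}
The stabilizer of $L$ in $\GL(V)$ is $N\rtimes M$. The $\SL(U)$-module $N$ is isomorphic to $S^{2m-1}$ and contains a map of rank one.
\end{lemma}

\begin{proof}
Clearly $N\rtimes M$ stabilizes $L$. Conversely, let $\gamma$ stabilize $L$. The kernel of $\ell_u:V^*\to V$ is the line of $B^*$ orthogonal to $u\cdot S^{m-1}U$. These lines span $B^*=A^\perp$, so $\gamma$ preserves $A$. After multiplying by an element of $M$ we may suppose that $\gamma$ fixes $L$ pointwise. The same then holds for the pair $(\gamma_A,\gamma_B)$ that it induces on $A$ and $V/A=B$. Therefore $\gamma_B$ preserves all the hyperplanes $u\cdot S^{m-1}U$, hence the line spanned by any squarefree binary form of degree $m$. So $\gamma_B$ is a homothety, and so is $\gamma_A$. Multiplying again by an element of $M$, we reduce to $\gamma=1+\nu$ with $\nu\in\Hom(B,A)$. Since $\gamma(\ell_u)-\ell_u=\nu\cdot\ell_u$ lies in $L\cap\wedge^2A=0$, we get $\nu\in N$.

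As the orbit of $L$ is open, its stabilizer has dimension
\[
(2m+1)^2-2\bigl(m(2m+1)-2\bigr)=2m+5.
\]
Thus $\dim N=2m$. Now $N$ is the kernel of an equivariant map $\Hom(B,A)\to\Hom(L,\wedge^2A)$, whose source and target have highest weights $2m-1$ and $2m-3$. So $N$ is the top component $S^{2m-1}$ of $\Hom(B,A)$, whose highest weight vector has rank one.
\end{proof}

\subsection{General strategy}
Corollary~\ref{c:summand} requires a reducible representation, and none is in sight in Proposition~\ref{p:models}. In each genus we will construct an equivariant map to a homogeneous space, or to a simpler quotient, whose fibres are essentially linear.

In genus $6$ the map is the obvious one, and the work lies in the unipotent radical of the stabilizer. In genus $10$ and $4$ we let the tensor that defines the structure group vary, and then project the resulting incidence variety to its other factor. This is in the spirit of the double bundle method of Bogomolov and Katsylo \cite{BK}. In genus $9$ we take the kernel of a skew-symmetric form of odd size, a device used by Shepherd-Barron for plane curves \cite{SB}. The stabilizer is then disconnected, and we will have to deal with a quadric bundle over the quotient of $\PP^8$ by a finite group.

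\section{Genus $10$}

This is the shortest case. The space $\cX_{10,4}\sim\PP(\fg_2)/G_2$ is a unirational curve, hence is rational. So we only have to consider $\cX_{10,3}\sim\G(2,\fg_2)/G_2$.

\subsection{Varying the three-form}
Let $V=\CC^7$. The group $\PGL(V)$ has an open orbit in $\PP(\wedge^3V^*)$, whose points are called \emph{stable} forms. The stabilizer of a stable form $[\varphi]$ is $G_2$ \cite{SK}. It preserves a conformal structure on $V$, and the subalgebra $\fg_2\subset\mathfrak{so}(V)\simeq\wedge^2V$ is the kernel of the contraction $\wedge^2V\to V^*$ by $\varphi$. Consider
\[
I=\bigl\{(L,[\varphi])\in\G(2,\wedge^2V)\times\PP(\wedge^3V^*)\ :\ \varphi\text{ stable},\ \varphi(L\wedge V)=0\bigr\}.
\]
This is a $\G(2,\fg_2)$-bundle over the open orbit. So $I$ is irreducible of dimension $34+24=58$, and $I/\PGL(V)\sim\G(2,\fg_2)/G_2$ by Lemma~\ref{l:slice}.

\begin{lemma}\label{l:rank6}
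A general pencil in $\fg_2\subset\wedge^2V$ has constant rank six.
\end{lemma}

\begin{proof}
We must show that the cone of elements of rank at most four has codimension at least two in $\fg_2$. Since $G_2$ is connected and has no characters, a component of codimension one would be defined by a homogeneous invariant of positive degree. It would then contain all the nilpotent elements. But a principal nilpotent element has a single Jordan block on $V$, so it has rank six.
\end{proof}

Let $L$ be the pencil of \S\ref{s:pencils} for $m=3$, and let $Z\subset\wedge^3V^*$ be the orthogonal of $L\wedge V$. By Lemma~\ref{l:rank6}, the variety $I$ dominates the $38$-dimensional orbit of $L$. Its fibre over $L$ is open in $\PP(Z)$. Therefore $\dim\PP(Z)=20$, and
\begin{equation}\label{e:g10}
\cX_{10,3}\sim\PP(Z)/(N\rtimes M).
\end{equation}

\subsection{The three-forms that vanish on a pencil}
Since $\dim Z=35-14$, the wedge product $L\otimes V\to\wedge^3V$ is injective. Grade $\wedge^3V$ by the number $j$ of factors taken in $B$. As $A\simeq S^2$ and $B\simeq S^3$, the Clebsch--Gordan rule gives the graded pieces $Z_j$ of $Z$:
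\[
\begin{array}{c|l|l|l}
j&\wedge^3V&L\wedge V&Z_j\\ \hline
0&S^0&0&S^0\\
1&S^5\oplus S^3\oplus S^1&S^3\oplus S^1&S^5\\
2&S^6\oplus S^4\oplus S^2\oplus S^2&S^4\oplus S^2&S^6\oplus S^2\\
3&S^3&0&S^3
\end{array}
\]
Write $\varphi=\varphi_0+\dots+\varphi_3$ accordingly. Pulling back by $1+\nu$, with $\nu\in N$, leaves $\varphi_0$ unchanged and adds to $\varphi_1$ the form
\[
(a,a',b)\longmapsto\varphi_0(a,a',\nu(b)),\qquad a,a'\in A,\ b\in B.
\]
When $\varphi_0\ne0$ this defines an injective linear map $N\to Z_1$. It is bijective, since both spaces have dimension six. So each $N$-orbit with $\varphi_0\neq0$ contains exactly one point with $\varphi_1=0$. By \eqref{e:g10} and Lemma~\ref{l:unip},
\[
\cX_{10,3}\sim\PP(Z_0\oplus Z_2\oplus Z_3)/M.
\]

\subsection{Conclusion}
On the affine chart $\varphi_0=1$, the group $M$ acts linearly through $\GL(U)$, whose centre has weight $j$ on $Z_j$. Hence
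\[
\cX_{10,3}\sim\bigl(S^3U\oplus S^2U\oplus(S^6U\otimes{\det}^{-2})\bigr)/\GL(U).
\]
Let $x,y$ be a basis of $U$. The cubic $x^3+y^3$ has an open orbit in $S^3U$. Its stabilizer $\Gamma$ is the group of monomial matrices whose nonzero entries are cube roots of unity. By Lemma~\ref{l:slice}, we are left with the quotient of the two other summands by $\Gamma$. On the plane $\langle x^2,y^2\rangle\subset S^2U$, the group $\Gamma$ acts faithfully, through the same group of monomial matrices. If $s,t$ are the coordinates on this plane, its invariants are generated by $s^3+t^3$ and $s^3t^3$. Corollary~\ref{c:summand} shows that $\cX_{10,3}$ is rational.

\section{Genus $6$}

Let $V=\CC^5$. The linear forms on $\G(2,V^*)$ are the elements of $\wedge^2V$, and the Pl\"ucker quadrics form a copy of $\wedge^4V$ in $S^2(\wedge^2V)$. For $n=3,4$, the general subspace $L\subset\wedge^2V$ of dimension $5-n$ has an open orbit under $\GL(V)$. Let $H$ be its stabilizer. The Grassmannian is arithmetically Cohen--Macaulay, so $\wedge^4V$ injects into $S^2(\wedge^2V/L)$, and the space of sections of $\cO(2)$ on the linear section defined by $L$ is
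\[
R=S^2(\wedge^2V/L)\big/{\wedge^4V}.
\]
Lemma~\ref{l:slice} gives $\cX_{6,n}\sim\PP(R)/H$. For threefolds this presentation is the one of \cite{DIM}.

\subsection{Threefolds}
We use \S\ref{s:pencils} with $m=2$, so that $A\simeq S^1$, $B\simeq S^2$, and $H=N\rtimes M$ with $N\simeq S^3$. We grade by the number of factors taken in $B$. Then $\wedge^2V/L$ has pieces
\[
\wedge^2A\simeq S^0,\qquad (A\otimes B)/L\simeq S^3,\qquad\wedge^2B\simeq S^2
\]
in degrees $0,1,2$, while $\wedge^4V$ has pieces $S^2$ and $S^1$ in degrees $2$ and $3$. It follows that
\[
R_0=S^0,\quad R_1=S^3,\quad R_2=S^6\oplus S^2,\quad R_3=S^5\oplus S^3,\quad R_4=S^4\oplus S^0.
\]
Write $q=q_0+\dots+q_4$. The element $1+\nu$ fixes $q_4$ and changes $q_3$ into $q_3+\nu\cdot q_4$. Let $\pi:R_3\to S^3$ be the equivariant projection.

\begin{lemma}
For general $q_4$, the map $N\to S^3$, $\nu\mapsto\pi(\nu\cdot q_4)$, is bijective.
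\end{lemma}

\begin{proof}
It suffices to check this for one $q_4$. We take the $\SL(U)$-invariant element $\kappa$ of $S^2(\wedge^2B)$, which is nondegenerate. Each $\nu\in N$ induces a map $\bar\nu:\wedge^2B\to(A\otimes B)/L$, and $\nu\cdot\kappa$ is the class of a nonzero multiple of the tensor $(\bar\nu\otimes1)\kappa\in S^3\otimes S^2$.

Suppose that $\nu$ has rank one. Then the image of $\wedge^2B$ in $A\otimes B$ is nonzero and consists of tensors of rank at most one. The nonzero elements of $L\subset A\otimes B$ have rank two, so $\bar\nu\ne0$. Thus $\nu\mapsto(\bar\nu\otimes1)\kappa$ is a nonzero equivariant map, and it sends $N$ isomorphically onto the summand $S^3$ of $S^3\otimes S^2$. This summand survives in $R_3$, since the relations of degree three form a copy of $S^1$.
\end{proof}

By Lemma~\ref{l:unip}, we may thus replace $R$ by the subspace $\{\pi(q_3)=0\}$ and $H$ by $M$. On the affine chart $q_0=1$ we obtain
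\[
\cX_{6,3}\sim(R_1\oplus R_2\oplus S^5\oplus R_4)/\GL(U),
\]
where the centre of $\GL(U)$ acts on the four summands with weights $1,2,3,4$.

A binary cubic with distinct roots has an open orbit in $R_1$. Since the centre acts with weight one, its stabilizer maps isomorphically onto the subgroup $\fS_3\subset\PGL(U)$ that permutes the roots. So $\cX_{6,3}\sim(R_2\oplus S^5\oplus R_4)/\fS_3$. Up to a character, the summand $S^2$ of $R_2$ is the adjoint representation of $\PGL(U)$. It therefore contains the two-dimensional reflection representation of $\fS_3$. By Corollary~\ref{c:summand}, the space $\cX_{6,3}$ is rational.

\subsection{Fourfolds}
Now $L$ is spanned by a tensor $\ell$ of rank four, and we change notation. Write $V=A\oplus B$, where $\ell\in\wedge^2A$ and $B$ is a line. Then $H=N\rtimes M$, where $N=\Hom(B,A)$, and $M$ is generated by $\Sp(A)$ and the homotheties of $A$ and of $B$. The space $E=\wedge^2A/L$ carries an invariant quadratic form, and $\PSp(A)=\SO(E)$. Grading as before, we find the $\Sp(A)$-modules
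\[
R_0=S^2E/{\wedge^4A},\qquad R_1=(E\otimes A)/{\wedge^3A},\qquad R_2=S^2A\simeq\mathfrak{sp}(A),
\]
of dimensions $14$, $16$ and $10$. The element $1+\nu$ fixes $q_2$ and changes $q_1$ into $q_1+\nu\cdot q_2$.

\begin{lemma}\label{l:free4}
If $q_2$ is regular semisimple, the map $N\to R_1$, $\nu\mapsto\nu\cdot q_2$, is injective.
\end{lemma}

\begin{proof}
In a suitable basis of $A$ we have $\ell=a_1\wedge a_{-1}+a_2\wedge a_{-2}$ and $q_2=\alpha a_1a_{-1}+\beta a_2a_{-2}$, with $\alpha\beta\ne0$. The map commutes with the diagonal torus of $\Sp(A)$, whose weights on $N\simeq A$ are distinct. So it suffices to show that no basis vector is sent to zero, and by symmetry we may take $\nu=a_1$. Then $\nu\cdot q_2$ is the class of
\[
\alpha\,(a_{-1}\wedge a_1)\otimes a_1+\beta\bigl((a_2\wedge a_1)\otimes a_{-2}+(a_{-2}\wedge a_1)\otimes a_2\bigr)
\]
modulo the subspace $\ell\otimes A+\wedge^3A$ of $\wedge^2A\otimes A$. Let $\SL_2$ act on $\langle a_2,a_{-2}\rangle$. The first term is invariant, and the second is a nonzero vector in a three-dimensional irreducible module. No such module occurs in $\ell\otimes A+\wedge^3A$, which is a sum of copies of $A$. So the class is nonzero.
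\end{proof}

The regular semisimple elements form an affine open subset of $\PP(R_2)$. Over it, the subspaces $N\cdot q_2$ form an equivariant subbundle of rank four of the trivial bundle with fibre $R_1$. As the base is affine and $\Sp(A)$ is reductive, this subbundle has an equivariant complement $\cE$, of rank $12$. Lemma~\ref{l:unip} applies to the cone
\[
\Sigma=\{(q_0,q_1,q_2)\ :\ q_1\in\cE_{[q_2]}\}.
\]
The homotheties of $A$ and $B$ rescale $q_0,q_1,q_2$ by arbitrary factors $z_0,z_1,z_2$ subject to $z_0z_2=z_1^2$. In particular they include the scalings of $R$. Put
\[
Y=\PP(R_2)\times\PP(R_0),
\]
and pull $\cE$ back to an open subset of $Y$. The quotient of $\Sigma$ by the homotheties is birational to the total space of the line bundle over $\PP(\cE)$ in which $q_1^2/(q_0q_2)$ takes its values. This line bundle is $\PSp(A)$-linearized.

\begin{lemma}\label{l:Yfree}
The action of $\PSp(A)$ on $Y$ is generically free.
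\end{lemma}

\begin{proof}
Identify $R_0$ with the traceless symmetric endomorphisms of $E$, and $R_2$ with the skew-symmetric ones. A general $q_0$ has five distinct eigenvalues, which no nontrivial homothety permutes. So an element of $\SO(E)$ that fixes $[q_0]$ is a diagonal matrix of signs $\epsilon_i$ in an eigenbasis. If it also fixes a general $[q_2]$, then $\epsilon_i\epsilon_j$ does not depend on $i\ne j$. All the signs are then equal, and they are $+1$ since their product is.
\end{proof}

The element $-1\in\Sp(A)$ acts by $-1$ on both $\cE$ and $A\oplus A$. Lemmas~\ref{l:noname} and~\ref{l:exchange} therefore give
\[
\cX_{6,4}\sim\PP(\cE)/\PSp(A)\times\Af^1\sim\bigl(Y\times\PP(A\oplus A)\bigr)/\PSp(A)\times\Af^5.
\]
The point $[(a_1,a_{-1})]$ has an open orbit in $\PP(A\oplus A)$, with stabilizer $\SL(U)$, where $U=\langle a_2,a_{-2}\rangle$. By Lemma~\ref{l:slice} we get $\cX_{6,4}\sim Y/\SL(U)\times\Af^5$.

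As an $\SL(U)$-variety, $\PP(R_2)$ has the affine chart $S^2U\oplus U^{\oplus2}\oplus\CC^2$. The action on $U^{\oplus2}$ is generically free, with quotient the affine line given by the determinant. So $\PP(R_2)/\SL(U)$ is rational by Corollary~\ref{c:summand}, and $Y/\SL(U)$ is rational by Lemma~\ref{l:noname}. This proves that $\cX_{6,4}$ is rational.

\section{Genus $4$}

Here the dimension plays no role. We fix $n\ge3$ and a vector space $V$ of dimension $d=n+3$, and we let $G=\PGL(V)$.

\subsection{Apolar quadrics}\label{s:apolar}
Let $X\subset\PP(V)$ be a general intersection of a quadric $q$ and a cubic $F$. Then $q$ is nondegenerate and unique up to a scalar. Let $Q\in S^2V$ be its inverse. The cubic is determined up to scalars and up to $q\cdot V^*$. Its class modulo $q\cdot V^*$ contains a unique harmonic cubic, that is, one whose contraction $Q\lrcorner F\in V^*$ vanishes. Hence $\cX_{4,n}\sim I/G$, where
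\[
I=\bigl\{([Q],[F])\in\PP(S^2V)\times\PP(S^3V^*)\ :\ Q\text{ nondegenerate},\ Q\lrcorner F=0\bigr\}.
\]
The first projection shows that $I$ is irreducible. We now use the second one.

Let $Y\subset\PP(S^3V^*)$ be the set of cubics that are not cones. For $[F]\in Y$, the map $Q\mapsto Q\lrcorner F$ is onto $V^*$. Its kernels form a vector bundle $\cK$ of rank $d(d-1)/2$ on $Y$. The intersection $I\cap\PP(\cK)$ is open in both varieties. It is not empty, since it contains the pair given by $F=\sum x_i^3$ and $Q=\sum_{i<j}e_ie_j$ in dual bases. Thus
\[
\cX_{4,n}\sim\PP(\cK)/G.
\]

By the theorem of Matsumura and Monsky \cite{MM}, the action of $G$ on $Y$ is generically free. A central element $\zeta$ of $\SL(V)$ acts by $\zeta^2$ on $\cK$ and by $\zeta^{-3}$ on $\cO_Y(-1)$. So it acts in the same way on $\cK(-1)$ and on the trivial bundle with fibre $V^*$. Lemma~\ref{l:exchange} yields
\[
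\cX_{4,n}\sim\bigl(Y\times\PP(V^*)\bigr)/G\times\Af^{d(d-3)/2}.
\]
The variety of incident points and hyperplanes is the projectivized cotangent bundle of both $\PP(V)$ and $\PP(V^*)$. By Lemma~\ref{l:noname}, the quotients of $Y\times\PP(V)$ and $Y\times\PP(V^*)$ become birational after multiplication by $\Af^{d-2}$. Since $d(d-3)/2\ge d-2$, the rationality of $\cX_{4,n}$ follows from the next statement.

\subsection{A cubic and a point}

\begin{prop}
The quotient $\bigl(Y\times\PP(V)\bigr)/G$ is rational.
\end{prop}

\begin{proof}
We apply Lemma~\ref{l:slice} three times. First, a point outside the cubic has a polar hyperplane $V'=\{x_0=0\}$, which does not contain it. Once the point and the hyperplane are fixed, the cubic reads $x_0^3+x_0b+c$, with $b\in S^2V'^*$ and $c\in S^3V'^*$, and the remaining group is $\GL(V')$. Second, we fix a nondegenerate $b$, which leaves $S^3V'^*/\Or(V')$. Third, we fix the line spanned by the Laplacian $\Delta c\in V'^*$ to be $\CC x_1$, where $x_1$ has length one. The remaining group is $\{\pm1\}\times\Or(V'')$, where $V''=\{x_1=0\}\subset V'$.

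Write $c=c_3+x_1c_2+x_1^2c_1+x_1^3c_0$, with $c_i\in S^iV''^*$. The condition $\Delta c\in\CC x_1$ means that $\Delta c_3+2c_1=0$. So we are left with the linear representation
\[
S^3V''^*\oplus S^2V''^*\oplus\CC,
\]
where $-1$ changes the signs of $c_2$ and $c_0$. It has $V''^*\oplus S^2V''^*\oplus\CC$ as a direct summand. The quotient of this summand by $\pm1$ is obtained by replacing $(c_2,c_0)$ with $(c_0c_2,c_0^2)$.

It remains to look at the action of $\Or(V'')$ on pairs made of a linear form and a quadratic form. A general quadratic form is diagonal in an orthonormal basis, which is unique up to signs and permutations. So the action on pairs is generically free. A general orbit is determined by the unordered set of the pairs $(\lambda_i,y_i^2)$, where the $\lambda_i$ are the eigenvalues and the $y_i$ are the coordinates of the linear form. The quotient is thus birational to a symmetric power of $\Af^2$, and we conclude by Corollary~\ref{c:summand}.
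\end{proof}

\section{Genus $9$}

We end with the most delicate case. Fourfolds are quickly dealt with. The Lie algebra $\mathfrak f_4$ has an involution with eigenspaces $\mathfrak{sl}_2\oplus\mathfrak{sp}_6$ and $\CC^2\otimes W$. By Kostant and Rallis \cite{KR}, a general orbit of $\SL_2\times\Sp_6$ in $\CC^2\otimes W$ meets a Cartan subspace $\mathfrak c$ along one orbit of a finite reflection group. So $\cX_{9,4}\sim\G(2,W)/\PSp_6$ is birational to the quotient of $\PP(\mathfrak c)$ by this group. This quotient is a weighted projective space, hence is rational.

From now on we consider $\cX_{9,3}\sim\G(3,W)/\PSp_6$.

\subsection{The kernel of the symplectic form}
The wedge product defines an invariant symplectic form on $W$. Its restriction to a general three-dimensional subspace has a one-dimensional kernel. This gives an equivariant rational map
\[
\kappa:\G(3,W)\dashrightarrow\PP(W).
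\]

Write $\CC^6=E\oplus F$, with $E$ and $F$ Lagrangian and with dual bases $(e_j)$ and $(f_j)$. Let
\[
v=e_1\wedge e_2\wedge e_3+f_1\wedge f_2\wedge f_3\in W.
\]
This is the only way to write $v$ as a sum of two decomposable tensors. So the stabilizer $\widetilde H$ of $[v]$ in $\Sp_6$ preserves the pair $\{E,F\}$. An element that preserves both $E$ and $F$ lies in $\widetilde H$ exactly when it has determinant $\pm1$ on $E$. The two spaces are exchanged by the element $\sigma\in\widetilde H$ defined by
\[
\sigma(e_j)=\sqrt{-1}\,f_j,\qquad\sigma(f_j)=\sqrt{-1}\,e_j.
\]
We have $\sigma^2=-1$, and $\sigma k\sigma^{-1}={}^tk^{-1}$ for $k\in\SL(E)$. The stabilizer of $[v]$ in $\PSp_6$ is therefore
\[
H=\SL(E)\rtimes\ZZ/2\ZZ.
\]
In particular the orbit of $[v]$ has dimension $13$, and is open.

We have $W=\wedge^3E\oplus A\oplus B\oplus\wedge^3F$, where
\[
A=W\cap(E\otimes\wedge^2F)\simeq S^2E,\qquad B=W\cap(\wedge^2E\otimes F)\simeq S^2F
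\]
as $\SL(E)$-modules. The element $\sigma$ exchanges $A$ and $B$, and $v^\perp=\CC v\oplus A\oplus B$. The fibre of $\kappa$ over $[v]$ consists of the non-isotropic subspaces $L$ with $v\in L\subset v^\perp$. It is open in $\G(2,v^\perp/\CC v)$, so Lemma~\ref{l:slice} gives
\begin{equation}\label{e:g9}
\cX_{9,3}\sim\G(2,A\oplus B)/H.
\end{equation}

A general plane in $A\oplus B$ projects onto a plane in $A$ and a plane in $B$. So $\G(2,A\oplus B)$ is birational to the Grassmann bundle $\G(2,\cP\oplus\cQ)$ over
\[
Y=\G(2,A)\times\G(2,B),
\]
where $\cP$ and $\cQ$ are the two tautological bundles. The centre $\mu_3$ of $\SL(E)$ acts trivially on $Y$. We put $\bar H=H/\mu_3=\PGL(E)\rtimes\ZZ/2\ZZ$.

\subsection{Two pencils of conics}

\begin{prop}\label{p:base}
The action of $\bar H$ on $Y$ is generically free, and $Y/\bar H$ is rational.
\end{prop}

\begin{proof}
\emph{Reduction to a finite group.} Let $P_0=\langle e_1^2-e_2^2,e_2^2-e_3^2\rangle\subset A$ be the pencil of conics through the four points $[1:\pm1:\pm1]$. Its orbit under $\PGL(E)=\PGL_3$ is open in $\G(2,A)$. Its stabilizer $S\simeq\fS_4$ is the image of the group of signed permutation matrices. The map
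\[
(g_1,g_2)\longmapsto(g_1P_0,\ \sigma g_2P_0)
\]
identifies $(\PGL_3/S)^2$ with an open subset of $Y$. In these terms, $k\in\PGL_3$ acts by $(g_1,g_2)\mapsto(kg_1,{}^tk^{-1}g_2)$, and $\sigma$ exchanges $g_1$ and $g_2$.

The action of $\PGL_3$ on $\PGL_3\times\PGL_3$ is free, and its quotient map is $(g_1,g_2)\mapsto m={}^tg_1g_2$. On the matrix $m$, the two copies of $S$ act by signed permutations of the rows and of the columns, and $\sigma$ acts by transposition. Therefore
\[
Y/\bar H\sim\PGL_3/\Gamma,\qquad\Gamma=(S\times S)\rtimes\ZZ/2\ZZ.
\]
Moreover, the stabilizer in $\bar H$ of a point of $(\PGL_3/S)^2$ is isomorphic to the stabilizer of $m$ in $\Gamma$. As the finite group $\Gamma$ acts faithfully on $\PGL_3$, the first assertion follows.

\smallskip
\emph{Removing the signs.} We may replace $\PGL_3$ by the torus $T=(\CC^*)^9/\CC^*$ of matrices with nonzero entries, up to scalars. Write $\Gamma=\Gamma_1\rtimes\Gamma_0$. Here $\Gamma_1\subset T$ is the group of order $16$ generated by the sign changes of rows and columns, and $\Gamma_0=(\fS_3\times\fS_3)\rtimes\ZZ/2\ZZ$ is generated by the ordinary permutations and the transposition. Consider the endomorphism $\psi$ of $T$ defined by
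\[
\psi(m)_{ij}=\frac{m_{ij}}{r_ic_j},\qquad r_i=m_{i1}m_{i2}m_{i3},\qquad c_j=m_{1j}m_{2j}m_{3j}.
\]
It commutes with $\Gamma_0$. If $m$ lies in its kernel, then $m$ is proportional to the matrix $(r_ic_j)$, so it has rank one. For a matrix $m=(x_iy_j)$ of rank one, $\psi(m)$ is proportional to $(x_i^{-2}y_j^{-2})$. So the kernel of $\psi$ is exactly $\Gamma_1$. Hence $\psi$ induces a $\Gamma_0$-equivariant isomorphism $T/\Gamma_1\simeq T$, and $T/\Gamma\simeq T/\Gamma_0$.

\smallskip
\emph{The permutation action.} Let $C$ be the reflection representation of $\fS_3$. As a representation of $\Gamma_0$, the space of $3\times3$ matrices is
\[
\CC\oplus(C\oplus C)\oplus(C\otimes C).
\]
So $T$ is equivariantly birational to the sum of the last two terms. The action on $C\oplus C$ is faithful, and its quotient is the symmetric square of $C/\fS_3=\Af^2$. We conclude by Corollary~\ref{c:summand}.
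\end{proof}

\subsection{A quadric bundle}
Let $K=\CC(Y)^{\bar H}$.

\begin{prop}\label{p:fibre}
The function field of $\G(2,\cP\oplus\cQ)/H$ is the function field of a smooth four-dimensional quadric over $K$, and this quadric has a $K$-point.
\end{prop}

\begin{proof}
The bundle $\cP\oplus\cQ$ is $\widetilde H$-linearized, and $\sigma$ exchanges its two summands. Put $D=\wedge^2\cP$ and $D'=\wedge^2\cQ$, and let $\Lambda=\wedge^4(\cP\oplus\cQ)=D\otimes D'$. Then
\[
\wedge^2(\cP\oplus\cQ)=D\oplus D'\oplus(\cP\otimes\cQ).
\]
In the corresponding Pl\"ucker coordinates $[x:y:z]$, the Grassmann bundle has the equation $xy=\delta(z)$. Here $\delta(z)=-\frac12z\wedge z$ is a nondegenerate quadratic form on $\cP\otimes\cQ$, with values in $\Lambda$.

\smallskip
\emph{The quotient by $\mu_3$.} An element $\zeta\in\mu_3$ acts by $\zeta^2$ on $\cP$ and by $\zeta^{-2}$ on $\cQ$. So it sends $[x:y:z]$ to $[\zeta x:\zeta^{-1}y:z]$. Consider the $\widetilde H$-linearized bundle
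\[
\cE=D^{\otimes3}\oplus D'^{\otimes3}\oplus(\Lambda\otimes\cP\otimes\cQ)
\]
of rank six, and the smooth quadric bundle $\mathcal Z\subset\PP(\cE)$ defined by $x'y'=\delta(z')$. This equation takes values in $\Lambda^{\otimes3}$. Since $\delta(xy\,z)=(xy)^2\delta(z)$, the formula
\[
[x:y:z]\longmapsto[x':y':z']=[x^3:y^3:xy\,z]
\]
defines an equivariant rational map $\G(2,\cP\oplus\cQ)\dashrightarrow\mathcal Z$.

Let us compute its fibre over a general point, after trivializing the line bundles. We may normalize $z=z'$. The conditions then become $x^3=\delta(z')x'$ and $y=\delta(z')/x$. Their three solutions form one orbit of $\mu_3$. Hence
\[
\G(2,\cP\oplus\cQ)/H\sim\mathcal Z/\bar H.
\]

\smallskip
\emph{Descent.} Both $\mu_3$ and $-1$ act trivially on $\cE$ and on $\Lambda$, so these bundles are $\bar H$-linearized. By Proposition~\ref{p:base} and Lemma~\ref{l:noname}, they have bases of invariant rational sections. In such bases the equation of $\mathcal Z$ has its coefficients in $K$. It defines a smooth quadric in $\PP^5_K$, whose function field is that of $\mathcal Z/\bar H$.

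\smallskip
\emph{A rational point.} The group $\mu_3$ acts trivially on $\cP\otimes D$, so this bundle is $\PGL(E)$-linearized. By Lemma~\ref{l:noname} it has a nonzero $\PGL(E)$-invariant rational section $p$. Then $\sigma(p)$ is a $\PGL(E)$-invariant rational section of $\cQ\otimes D'$, and $\sigma^2(p)=-p$. It follows that $p\wedge\sigma(p)$ is a nonzero $\bar H$-invariant rational section of $\Lambda\otimes\cP\otimes\cQ$. It is decomposable, so $\delta$ vanishes on it. Thus $[0:0:p\wedge\sigma(p)]$ is a $K$-point of the quadric.
\end{proof}

\subsection{Conclusion}
A smooth quadric of positive dimension with a $K$-point is rational over $K$. By Proposition~\ref{p:base}, the field $K$ is purely transcendental over $\CC$. So \eqref{e:g9} and Proposition~\ref{p:fibre} show that $\cX_{9,3}$ is birational to $\PP^8\times\PP^4$. This completes the proofs of Theorems~\ref{t:three} and~\ref{t:four}.

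\end{document}
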